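\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Black Hole Entropy in Loop Quantum Gravity:\\ All Orders and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large area behavior of the entropy of an isolated horizon for the standard $U(1)$ and $SU(2)$ countings, keeping the exact area spectrum and the projection constraint. The entropy has an asymptotic expansion to all orders in the inverse of the area $a$. It differs from an explicit smooth function by at most $\exp(-c(\log a)^{3/2}/(\log\log a)^2)$, which excludes any revival of the staircase seen for small black holes. The proof rests on a new simultaneous approximation estimate for the area quanta. We then show that the degeneracy of the exact area eigenvalue of a typical state obeys a different law. With the Immirzi parameter $\gamma$ at its Bekenstein--Hawking value, the leading correction is $-(\log a)^2/(4\pi\gamma)$, followed by a term of order $(\log a)^{3/2}$ that comes from the Pell equation. As a consequence, the oscillations of the entropy are not exponentially small.
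\end{abstract}

\section{Introduction}\label{sec:intro}

In Loop Quantum Gravity (LQG) the entropy of a black hole (BH) is obtained by counting the states of a punctured isolated horizon \cite{ABK}. The outcome, as presented in the review by Barbero and Pranzetti \cite{BP}, is
\begin{equation}\label{old}
S\simeq\frac{A}{4\ell_P^2}-\nu\log\frac{A}{\ell_P^2}\,,
\end{equation}
for a suitable value of the Immirzi parameter $\gamma$. Here $\nu=1/2$ in the $U(1)$ countings and $\nu=3/2$ in the $SU(2)$ one. The exact entropy, however, is a step function whose jumps sit at sums of square roots of integers. The purpose of this paper is to find out how closely it follows a smooth law, and what replaces that law when the area is resolved exactly. Throughout we use the dimensionless area $a=A/(4\pi\gamma\ell_P^2)$.

\subsection{History of the large area problem}

Domagala and Lewandowski \cite{DL} reduced the $U(1)$ counting to a combinatorial problem. Meissner \cite{Me} obtained \eqref{old} from the real pole of a Laplace transform, arguing that the complex poles contribute exponentially less. Other prescriptions were proposed by Ghosh and Mitra \cite{GM} and by Engle, Noui and Perez \cite{ENP}, and exact integral formulas are available for all of them \cite{BV1,Detailed}. The coefficient $3/2$, together with inverse area corrections, had appeared earlier for horizons with spin $1/2$ punctures \cite{KM} (see also \cite{BKM}).

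The picture became less clear when direct counting revealed a staircase in the entropy of small BHs \cite{CDF}. Barbero and Villase\~nor \cite{BV1} then proved that the real parts of the complex poles accumulate at the real pole, so that their total contribution cannot simply be dropped. They later explained the fading of the steps with a Gaussian model \cite{BV2}, while pointing out that this model does not exclude a revival at larger areas.

The strongest rigorous result on this question that we know of is due to Cao and Barrau \cite{CB}. They proved that the density of states \emph{without} the projection constraint, smeared with a fixed smooth test function, is asymptotic to a pure exponential. They left open the inclusion of the constraint, the removal of the smearing and the size of the error term. Theorem \ref{thm:main} below answers these three questions.

Much less is known about a single area eigenvalue. Its degeneracy can be computed case by case with the help of the Pell equation \cite{Pell,Detailed}. Ghosh and Mitra \cite{GMfine} observed that fixing the area exactly imposes one constraint for each class of commensurate spins, which lowers the number of states. Theorem \ref{thm:deg} starts from their observation and gives the asymptotic size of the effect.

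\section{Horizon states and entropy}\label{sec:setup}

\subsection{The three countings}

We label a puncture of spin $j$ by $n=2j+1\geq2$. It carries the area $\lambda_n=\sqrt{n^2-1}$. The prescriptions of \cite{DL}, \cite{GM} and \cite{ENP} correspond to the following data:
\[
\begin{array}{c|cccc}
 & \chi_n(\theta) & d_n:=\chi_n(0) & \mu(\theta) & \nu\\ \hline
\mathrm{DL} & 2\cos((n-1)\theta) & 2 & 1 & 1/2\\
\mathrm{GM} & \sin n\theta/\sin\theta & n & 1 & 1/2\\
\mathrm{ENP} & \sin n\theta/\sin\theta & n & 2\sin^2\theta & 3/2
\end{array}
\]
The number of states with area exactly $x$, and the entropy, are
\begin{equation}\label{D}
D(x)=\sum_{P\geq0}\ \sum_{\lambda_{n_1}+\dots+\lambda_{n_P}=x}\ \int_{-\pi}^{\pi}\frac{\rd\theta}{2\pi}\,\mu(\theta)\prod_{i=1}^P\chi_{n_i}(\theta)\,,\qquad
e^{S(a)}=\cN(a):=\sum_{x\leq a}D(x)\,.
\end{equation}
The inner sum runs over ordered sequences. For DL and GM the integral counts the magnetic labels that add up to zero. For ENP it is the dimension of the intertwiner space.\footnote{The finite Chern--Simons level $k$ changes nothing. The Verlinde formula is the trapezoidal rule with $2(k+2)$ nodes applied to this integral, whose integrand is a trigonometric polynomial of degree $2+\sum_i(n_i-1)\leq2+a$. The rule is exact if $k\geq a/2$, which holds for the level $k=a/(1-\gamma^2)$ used in \cite{BP}.} In every case it is an integer between $0$ and $\prod_i d_{n_i}$. Notice also that $\chi_n$ is real and $|\chi_n|\leq d_n$.

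For $\Re s>0$ let
\begin{equation}
F(s,\theta):=\sum_{n\geq2}\chi_n(\theta)e^{-s\lambda_n}\,,
\end{equation}
and let $\sigma>0$ be the solution of $F(\sigma,0)=1$. The Bekenstein--Hawking value of the Immirzi parameter is $\gamma=\sigma/\pi$, namely $0.237\ldots$ for DL and $0.274\ldots$ otherwise \cite{BP}. The numbers $p_n:=d_ne^{-\sigma\lambda_n}$ form a probability distribution, and we write $\av{f}:=\sum_np_nf_n$. Summing a geometric series gives the known Laplace transform
\begin{equation}\label{laplace}
\int_0^\infty e^{-sa}\cN(a)\,\rd a=\int_{-\pi}^{\pi}\frac{\rd\theta}{2\pi}\,\frac{\mu(\theta)}{s\,(1-F(s,\theta))}\,,\qquad \Re s>\sigma\,.
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line. They depend at most on the prescription, as do the constants implied by $O(\cdot)$.

\subsection{The entropy to all orders}

For small $\theta$ let $s(\theta)$ be the solution of $F(s,\theta)=1$ with $s(0)=\sigma$. For a sufficiently small fixed $\theta_0>0$ define
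\begin{equation}\label{W}
W(a):=\int_{-\theta_0}^{\theta_0}\frac{\rd\theta}{2\pi}\,\frac{\mu(\theta)\,e^{a s(\theta)}}{s(\theta)\,|\partial_sF(s(\theta),\theta)|}\,.
\end{equation}
Write $\chi_n(\theta)/d_n=1-v_n\theta^2/2+u_n\theta^4/24-\cdots$. For DL one has $v_n=(n-1)^2$ and $u_n=(n-1)^4$. In the other two cases $v_n=(n^2-1)/3$ and $u_n=(n^2-1)(3n^2-7)/15$. Finally, set
\begin{equation}\label{abg}
\alpha=\frac{\av v}{2\av\lambda}\,,\qquad
\beta=\frac{12\alpha\av{\lambda v}-12\alpha^2\av{\lambda^2}-\av u}{24\av\lambda}\,,\qquad
g=\frac\alpha\sigma-\frac{2\alpha\av{\lambda^2}-\av{\lambda v}}{2\av\lambda}\,.
\end{equation}

\begin{theorem}\label{thm:main}
For each of the three countings there is $c>0$ such that, as $a\to\infty$ through all real values,
\begin{equation}\label{main}
S(a)=\log W(a)+O(\varepsilon(a))\,,\qquad \varepsilon(a):=\exp\Big(-c\,\frac{(\log a)^{3/2}}{(\log\log a)^2}\Big)\,.
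\end{equation}
In particular, there are constants $S_0,S_1,\dots$ such that, for every $J\geq0$,
\begin{equation}\label{series}
S(a)=\sigma a-\nu\log a+\sum_{j=0}^{J}\frac{S_j}{a^j}+O_J(a^{-J-1})\,.
\end{equation}
The first two are
\begin{equation}\label{S01}
S_0=-\log\big(2\sqrt\pi\,\sigma\av\lambda\alpha^\nu\big)\,,\qquad
S_1=\frac\nu\alpha\Big(g-\frac{2\nu-1}{6}\Big)-\frac{\nu(\nu+1)\beta}{\alpha^2}\,.
\end{equation}
\end{theorem}

\subsection{The degeneracy of an exact area eigenvalue}

Call $r\geq2$ \emph{primitive} if there is no $n$ with $2\leq n<r$ and $\lambda_r/\lambda_n$ rational. With $\log^+x:=\max(\log x,0)$, let
\begin{equation}\label{Q}
Q(a):=\frac12\sum_{r\ \mathrm{primitive}}\log^+(a\,p_r)\,.
\end{equation}

\begin{theorem}\label{thm:deg}
For each of the three countings,
\begin{equation}\label{deg}
\max_{a-1<x\leq a}\log D(x)=\sigma a-Q(a)+O(\log a)\,.
\end{equation}
Among the states with area in $(a-1,a]$, all but a fraction at most $1/a$ have an area $x$ for which $\log D(x)$ is also $\sigma a-Q(a)+O(\log a)$. Moreover,
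\begin{equation}\label{Qexp}
Q(a)=\frac{(\log a)^2}{4\sigma}-\frac{(\log a)^{3/2}}{3\sqrt{2\sigma}}+O\big((\log a)^{4/3}\big)\,.
\end{equation}
\end{theorem}

Section \ref{sec:dio} proves the arithmetic estimate behind Theorem \ref{thm:main}. The two theorems are then proved in Sections \ref{sec:entropy} and \ref{sec:deg}.

\section{Area quanta and simultaneous approximation}\label{sec:dio}

A pole of the integrand in \eqref{laplace} can lie close to $\sigma+it$ only if the numbers $t\lambda_n/\pi$ are all close to integers for the first few values of $n$. This link between Diophantine conditions and error terms is familiar from renewal theory and the central limit theorem \cite{Boyer,Bobkov}. By Dirichlet's theorem, a bound that involves a fixed finite set of spins can only keep the poles away by a power of $t$. To obtain \eqref{main} we need a bound in which the number of spins grows with $t$. Let $\|x\|$ be the distance from $x$ to the nearest integer.

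\begin{proposition}\label{prop:dio}
There is $c_0>0$ such that, for every sufficiently large integer $K$ and every real $\tau$ with
\[
\frac1K\leq|\tau|\leq\exp\Big(c_0\frac{K^{3/2}}{(\log K)^2}\Big)\,,
\]
we have $\max_{2\leq n\leq K}\|\tau\lambda_n\|\geq e^{-K}$.
\end{proposition}

The plan is to produce an integer combination $\Lambda=\sum_n b_n\lambda_n$ with moderate coefficients and with $|\Lambda|$ somewhat smaller than $1/|\tau|$, but not much smaller. We use the classical auxiliary function method of Siegel and Gel'fond. The harmonic measure estimates that keep the function from being too small are in the spirit of \cite{BEK}. Cancellation of Taylor coefficients and Schmidt's Subspace Theorem have been applied to sums of a \emph{fixed} number of square roots in \cite{St,Iyer,Korsky}. What is needed here is uniformity in that number.

We use two standard facts.
\begin{itemize}
\item \emph{Siegel's lemma} \cite[Lemma 2.9.1]{BG}. A system of at most $E$ homogeneous linear equations in $V>E$ unknowns, with integer coefficients of modulus at most $H\geq1$, has a non-zero integer solution with entries of modulus at most $(VH)^{E/(V-E)}$.
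\item \emph{The two-constants theorem} \cite[Section 4.3]{Ra}. Let $f$ be holomorphic in the unit disc, with $|f|\leq1$ there and $|f|\leq\epsilon\leq1$ on $[1/2,3/4]$. Then $|f|\leq\epsilon^{\omega}$ on the circle of radius $1/4$, where $\omega\in(0,1)$ is an absolute constant.
\end{itemize}

\subsection{The auxiliary function}

Put $C_1=2\pi/\omega$ and
\[
N=\lfloor K/6\rfloor,\quad L=\lceil 8(17C_1\log N)^2\rceil,\quad m=\lfloor K/(7L)\rfloor,\quad M=\lfloor m\sqrt N\rfloor,\quad B=17m\log N\,.
\]
The choice of $L$ guarantees that
\begin{equation}\label{Lchoice}
C_1B\sqrt{8L}\leq mL\,.
\end{equation}
We take $K$ large without further comment. Then $m$ is large, $m\leq N$, and $K/8\leq mL\leq K/7$.

Let $\lambda(z)=z\sqrt{1-z^{-2}}$. This function is holomorphic off $[-1,1]$ and satisfies $\lambda(n)=\lambda_n$. Consider
\begin{equation}\label{R}
R(z)=\sum_{k=0}^{N-1}\sum_{l=m}^{2m-1}c_{kl}\,\lambda(z+k)^{2l+1}\,,
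\end{equation}
which is holomorphic off $[-N,1]$.

\medskip\noindent\textbf{Step 1.} \emph{There are integers $c_{kl}$, not all zero, such that $|c_{kl}|\leq N^{12m}$ and $R(z)=O(z^{-M})$ at infinity.}

With $u=1/z$ we have
\[
\lambda(z+k)^{2l+1}=z^{2l+1}\big[(1+(k-1)u)(1+(k+1)u)\big]^{l+1/2}\,.
\]
Since $(1+4x)^{1/2}$ has integer Taylor coefficients, the coefficient of $u^r$ in the last factor belongs to $4^{-r}\mathbb Z$. By Cauchy's estimate on $|u|=1/(2N)$, its modulus is at most $(3/2)^{4m}(2N)^r$.

We require the coefficients of $z^j$ in $R$ to vanish for $-M<j\leq4m-1$. These are fewer than $E:=M+4m$ equations, and they only involve $r<E$. After multiplication by $4^E$, their coefficients are integers of modulus at most $H=(12N)^E$. There are $V=mN$ unknowns and $E\leq2m\sqrt N$. Hence $E/(V-E)\leq4/\sqrt N$ and $VH\leq N^{3m\sqrt N}$, and Siegel's lemma gives the claim.

\medskip
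At any point where $|\lambda(z+k)|\leq N+1$ for all $k$, the sum of the moduli of the terms in \eqref{R} is at most
\begin{equation}\label{trivial}
mN\cdot N^{12m}(N+1)^{4m}\leq e^B\,.
\end{equation}
This applies on both sides of the cut $[-N,1]$. Since $R$ vanishes at infinity, the maximum principle gives $|R|\leq e^B$ everywhere. The Schwarz lemma then gives $|R(z)|\leq e^B(N/|z|)^M$ for $|z|>N$.

Let $k_0$ be the least $k$ for which some $c_{kl}$ is non-zero. We move the rightmost branch point to the origin by setting $G(z):=R(z+1-k_0)$. Then $G$ is holomorphic off $(-\infty,0]$, it tends to zero at infinity, and
\begin{equation}\label{Gbounds}
|G|\leq e^B\ \text{ everywhere}\,,\qquad |G(x)|<e^{B-M}\ \text{ for real } x\geq4N\,.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{There is $x_1\in[1/4,9/16]$ with $\log|G(x_1)|\geq B-2B/\omega$.}

Put $z=\zeta^2$ with $\Re\zeta>0$. The terms of $G$ with $k>k_0$ extend to even holomorphic functions of $\zeta$ in the unit disc. The terms with $k=k_0$ are $c_{k_0l}\big(\zeta\sqrt{2+\zeta^2}\big)^{2l+1}$, which are odd and holomorphic there. So $G(\zeta^2)$ extends to a holomorphic function $\tilde G(\zeta)$ on the disc, and $|\tilde G|\leq e^B$ by \eqref{trivial}.

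The first non-zero odd Taylor coefficient of $\tilde G$ is of the form $c_{k_0l}2^{l+1/2}$. It has modulus at least $1$ and occurs in degree less than $4m$. By Cauchy's estimate,
\[
\max_{|\zeta|=1/4}|\tilde G|\geq4^{-4m}\geq e^{-B}\,.
\]
The two-constants theorem applied to $e^{-B}\tilde G$ now gives $\max_{[1/2,3/4]}|\tilde G|\geq e^{B-2B/\omega}$.

\subsection{Linear forms of prescribed size}

Fix a real number $y$ with
\begin{equation}\label{yrange}
2mL\leq y\leq M-B\,.
\end{equation}
Since $2B/\omega\leq mL$, Step 2 gives $|G(x_1)|>e^{-y}$. Let $X$ be the largest positive number with $|G(X)|=e^{-y}$. By \eqref{Gbounds} we have $x_1<X<4N$, and $|G|\leq e^{-y}$ on $[X,\infty)$.

\medskip\noindent\textbf{Step 3.} \emph{We have $X\geq32L$, and $|G(z)|\leq e^{-y+mL}$ for $|z-X|\leq8L$.}

The map $w\mapsto X\sin^2w$ sends the strip $0<\Re w\leq\pi/2$ into the complement of $(-\infty,0]$. It sends the line $\Re w=\pi/2$ into $[X,\infty)$. Hadamard's three lines theorem therefore gives
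\begin{equation}\label{threelines}
\log|G(X\sin^2w)|\leq B-\frac2\pi(B+y)\Re w\,,\qquad 0<\Re w\leq\frac\pi2\,.
\end{equation}
The point $x_1$ corresponds to a real $w\geq\sqrt{x_1/X}\geq1/(2\sqrt X)$. Comparing \eqref{threelines} with Step 2, we find
\begin{equation}\label{Xlarge}
B+y\leq C_1B\sqrt X\,.
\end{equation}
Together with $y\geq2mL$ and \eqref{Lchoice}, this implies $X\geq32L$.

Now let $|z-X|\leq8L$. Write $z=X\cos^2v$, where $v=\arcsin\sqrt{1-z/X}$ and the sign is chosen so that $\Re v\geq0$. Since $|\arcsin\xi|\leq\pi|\xi|/2$ for $|\xi|\leq1$, we have $|v|\leq(\pi/2)\sqrt{8L/X}\leq\pi/4$. Taking $w=\pi/2-v$ in \eqref{threelines}, and then using \eqref{Xlarge} and \eqref{Lchoice},
\[
\log|G(z)|\leq-y+(B+y)\sqrt{8L/X}\leq-y+C_1B\sqrt{8L}\leq-y+mL\,.
\]

\medskip\noindent\textbf{Step 4.} \emph{Let $z_i=\lceil X\rceil+i$ for $1\leq i\leq L$. For some $i$ and some $0\leq j<m$, the number $\Lambda:=G^{(j)}(z_i)$ satisfies}
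\begin{equation}\label{Lambda}
e^{-y-3mL}\leq|\Lambda|\leq e^{-y+2mL}\,.
\end{equation}

Let $\eta$ be the maximum of $|G^{(j)}(z_i)|/j!$ over these $i$ and $j$. Step 3 and Cauchy's estimate give $\eta\leq e^{-y+mL}$.

For a lower bound, put $\Pi(z)=\prod_i(z-z_i)^m$ and let $G_i$ be the Taylor polynomial of $G$ at $z_i$ of degree $m-1$. By the residue theorem,
\begin{equation}\label{hermite}
G(X)=\oint_{|z-X|=8L}\frac{\rd z}{2\pi\mathrm i}\,\frac{\Pi(X)}{\Pi(z)}\frac{G(z)}{z-X}
-\sum_{i=1}^L\oint_{|z-z_i|=1/2}\frac{\rd z}{2\pi\mathrm i}\,\frac{\Pi(X)}{\Pi(z)}\frac{G_i(z)}{z-X}\,.
\end{equation}
We have $1\leq z_i-X\leq2L$, so $|\Pi(X)/\Pi(z)|\leq3^{-mL}$ on the large circle. By Step 3 the first integral has modulus at most $e^{-y}(e/3)^{mL}\leq e^{-y}/2$.

On the $i$-th small circle we have $|G_i|\leq2\eta$ and $|z-X|\geq1/2$, and also
\[
|\Pi(z)|^{1/m}\geq2^{-L}(i-1)!\,(L-i)!\geq4^{-L}(L-1)!\,,\qquad|\Pi(X)|^{1/m}\leq(L+1)!\,.
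\]
Thus $|\Pi(X)/\Pi(z)|\leq16^{mL}$ there, and the sum in \eqref{hermite} has modulus at most $2L\eta\,16^{mL}$. Since $|G(X)|=e^{-y}$, we conclude that
\[
\eta\geq\frac{e^{-y}}{4L\,16^{mL}}\geq e^{-y-3mL}\,.
\]
Choosing $i$ and $j$ that attain $\eta$, and using $1\leq j!\leq e^{mL}$, we obtain \eqref{Lambda}.

\medskip\noindent\textbf{Step 5.} \emph{There are integers $b_n$ such that $\Lambda=\sum_{n=2}^Kb_n\lambda_n$ and $\sum_n|b_n|\leq e^{mL}$.}

For any polynomial $f$,
\[
(\lambda^{2r+1}f)'=\lambda^{2r-1}\big((2r+1)zf+(z^2-1)f'\big)\,.
\]
As $j<m\leq l$ and $\lambda^2=z^2-1$, the $j$-th derivative of $\lambda^{2l+1}$ is $\lambda$ times a polynomial with integer coefficients. This is the reason for allowing only $l\geq m$ in \eqref{R}.

In $\Lambda$ these derivatives are evaluated at the integers $n=z_i+1+k-k_0$ with $k\geq k_0$, which satisfy $3\leq n\leq5N+L\leq6N\leq K$. By Cauchy's estimate on $|z-n|=1$, each of them has modulus at most $m!\,(7N)^{4m}$. Since $\lambda_n\geq1$,
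\[
\sum_n|b_n|\leq mN\cdot N^{12m}\,m!\,(7N)^{4m}\leq N^{18m}\leq e^{mL}\,.
\]

\begin{proof}[Proof of Proposition \ref{prop:dio}]
Take $y=\log|\tau|+3mL$. We have $\log|\tau|\geq-\log K\geq-mL$, while $B+3mL\leq K$ and $M\geq cK^{3/2}/(\log K)^2$. So \eqref{yrange} holds if $c_0$ is small enough. By \eqref{Lambda},
\[
e^{-6mL}\leq|\tau\Lambda|\leq e^{-mL}<\tfrac12\,,
\]
and hence $\|\tau\Lambda\|=|\tau\Lambda|$. Step 5 then gives
\[
e^{-6mL}\leq\|\tau\Lambda\|\leq\sum_n|b_n|\,\|\tau\lambda_n\|\leq e^{mL}\max_{2\leq n\leq K}\|\tau\lambda_n\|\,.
\]
The result follows from $7mL\leq K$.
\end{proof}

\section{Black hole entropy at large area}\label{sec:entropy}

We now prove Theorem \ref{thm:main}. In this section $t$ denotes the imaginary part of $s$.

\subsection{A region without poles}

Since $\chi_n$ is real with $|\chi_n|\leq d_n$, and $1-|\cos\pi x|\geq4\|x\|^2$, we have for every $\theta$
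\begin{equation}\label{gap}
\Re\big(1-F(\sigma+\mathrm it,\theta)\big)\geq\sum_np_n\big(1-|\cos t\lambda_n|\big)\geq4\sum_np_n\|t\lambda_n/\pi\|^2\,.
\end{equation}
This bound does not depend on $\theta$, which is what allows us to keep the projection constraint.

\medskip\noindent\textbf{Large imaginary parts.} For large $a$ set
\[
K=\Big\lfloor\frac{\log a}{4(\sigma+2)}\Big\rfloor\,,\qquad T=\exp\Big(c_0\frac{K^{3/2}}{(\log K)^2}\Big)\,.
\]
For $n\leq K$ we have $p_n\geq2e^{-\sigma K}$. By Proposition \ref{prop:dio}, the right side of \eqref{gap} is at least $8e^{-(\sigma+2)K}\geq8a^{-1/4}$ whenever $1\leq|t|\leq T$. As $\partial_sF$ is bounded for $\Re s\geq\sigma/2$, it follows that
\begin{equation}\label{free}
|1-F(s,\theta)|\geq a^{-1/4}\qquad\text{for}\quad|\Re s-\sigma|\leq a^{-1/2},\quad1\leq|t|\leq T\,.
\end{equation}

\medskip\noindent\textbf{Small imaginary parts.} For $\Re s>\sigma$ we have $|F|<1$. Suppose that $F(\sigma+\mathrm it,\theta)=1$ with $|\theta|\leq\pi$. Then \eqref{gap} forces $t\sqrt3/\pi$ and $t\sqrt8/\pi$ to be integers, so $t=0$. It then follows that $\chi_2(\theta)=2\cos\theta$ equals $2$, so $\theta=0$. This zero of $1-F$ is simple, because $\partial_sF(\sigma,0)=-\av\lambda$.

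Let $\mathcal R_\delta$ be the rectangle $\sigma-\delta\leq\Re s\leq\sigma+1$, $|t|\leq1$. Choose $\delta_0\in(0,\sigma/2)$ so that $\sigma$ is the only zero of $1-F(\cdot,0)$ in $\mathcal R_{\delta_0}$. By Rouch\'e's theorem there is $\theta_0>0$ such that, for $|\theta|\leq\theta_0$, the function $1-F(\cdot,\theta)$ has exactly one zero $s(\theta)$ in $\mathcal R_{\delta_0}$ and is bounded away from zero on the boundary.

The function $s(\theta)$ is real, even and analytic, and $s(\theta)<\sigma$ for $\theta\neq0$. Shrinking $\theta_0$, we may assume that $\partial_sF(s(\theta),\theta)<0$. For $\theta_0\leq|\theta|\leq\pi$, compactness gives $\delta_1\in(0,\sigma/2)$ such that $|1-F|\geq c$ throughout $\mathcal R_{\delta_1}$.

\subsection{The smooth part}

Expanding the equation $F(s(\theta),\theta)=1$ in powers of $\theta$ gives
\[
s(\theta)=\sigma-\alpha\theta^2-\beta\theta^4+O(\theta^6)\,,\qquad
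\frac{1}{s(\theta)\,|\partial_sF(s(\theta),\theta)|}=\frac{1+g\theta^2+O(\theta^4)}{\sigma\av\lambda}\,,
\]
with the constants \eqref{abg}. In all three cases,
\[
\mu(\theta)=\frac{\sqrt\pi}{\Gamma(\nu)}\,\theta^{2\nu-1}\Big(1-\frac{2\nu-1}{6}\,\theta^2+O(\theta^4)\Big)\,.
\]
The integrand of \eqref{W} is analytic and even, and $s(\theta)$ has a unique non-degenerate maximum at $\theta=0$. Laplace's method therefore gives a complete expansion in powers of $1/a$. Using
\[
\int_{\mathbb R}\theta^{2\nu-1+2j}e^{-a\alpha\theta^2}\rd\theta=\Gamma(\nu+j)\,(a\alpha)^{-\nu-j}
\]
for $j=0,1,2$, we find
\begin{equation}\label{Wexp}
W(a)=\frac{e^{\sigma a}}{2\sqrt\pi\,\sigma\av\lambda(\alpha a)^\nu}\Big(1+\frac{S_1}{a}+\cdots\Big)\,,\qquad\frac{W'(a)}{W(a)}=\sigma+O(1/a)\,,
\end{equation}
with $S_1$ as in \eqref{S01}. Since $\varepsilon(a)$ decays faster than every power of $a$, formulas \eqref{series} and \eqref{S01} follow from \eqref{main}.

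\subsection{The remainder}

Let $h=T^{-1/2}$, and consider the average
\[
\cN_h(x):=\frac1{h^2}\int_0^h\!\!\int_0^h\cN(x-x'-x'')\,\rd x'\,\rd x''\,.
\]
Since $\cN$ is non-decreasing,
\begin{equation}\label{sandwich}
\cN_h(a)\leq\cN(a)\leq\cN_h(a+2h)\,.
\end{equation}
The averaging multiplies \eqref{laplace} by $\kappa(s)=\big((1-e^{-hs})/(hs)\big)^2$. For $\Re s>0$ this factor satisfies $|\kappa(s)|\leq\min(1,4|hs|^{-2})$. For $x\in[a,a+1]$ we thus have the absolutely convergent representation
\[
\cN_h(x)=\int_{-\pi}^\pi\frac{\rd\theta}{2\pi}\,\mu(\theta)\int_{\Re s=\sigma+1/a}\frac{\rd s}{2\pi\mathrm i}\,\frac{e^{xs}\kappa(s)}{s\,(1-F(s,\theta))}\,.
\]
For each $\theta$ we deform the inner contour as follows.
\begin{enumerate}
\item The parts with $|t|>T$ stay in place. There $|1-F|\geq1-F(\sigma+1/a,0)\geq c/a$, so they contribute $O\big(e^{\sigma a}a/(hT)^2\big)=O(e^{\sigma a}a/T)$.
\item The parts with $1\leq|t|\leq T$ move to $\Re s=\sigma-a^{-1/2}$. By \eqref{free} no pole is crossed, and they contribute $O(e^{\sigma a-\sqrt a}a^{1/4}\log T)$. The horizontal segments at $|t|=T$ contribute $O\big(e^{\sigma a}a^{1/4}/(h^2T^3)\big)$.
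\item The part with $|t|\leq1$ moves to $\Re s=\sigma-\delta_0$ if $|\theta|\leq\theta_0$, and to $\Re s=\sigma-\delta_1$ otherwise. Together with the horizontal segments that join it to $\sigma-a^{-1/2}\pm\mathrm i$, it contributes $O(e^{\sigma a-\sqrt a})$.
\end{enumerate}
The only pole crossed is $s(\theta)$, for $|\theta|\leq\theta_0$. There $\kappa(s(\theta))=1+O(h)$, and the integrand of \eqref{W} is non-negative. The residues therefore add up to $W(x)(1+O(h))$.

By \eqref{Wexp}, $W(x)\geq c\,e^{\sigma a}a^{-3/2}$. Also, $T$ grows faster than every power of $a$, while $\log T=o(\sqrt a)$. All the contributions listed above are consequently $O(hW(x))$, and
\[
\cN_h(x)=W(x)\big(1+O(h)\big)\,.
\]
Since $W(a+2h)=W(a)(1+O(h))$, the inequalities \eqref{sandwich} give $\cN(a)=W(a)(1+O(T^{-1/2}))$. This is \eqref{main}, and Theorem \ref{thm:main} is proved. \qed

\medskip
The entropy is often defined by counting states in an area window. The theorem shows that this window may be taken extremely narrow.

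\begin{corollary}\label{cor:window}
Uniformly for $\varepsilon(a)^{1/2}\leq\delta\leq1$, the number of states with area in $(a-\delta,a]$ is
\begin{equation}\label{window}
(1-e^{-\sigma\delta})\,W(a)\,\big(1+O(1/a)\big)\,.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{main} this number is $W(a)-W(a-\delta)+O(\varepsilon(a)W(a))$. Now use the second formula in \eqref{Wexp}, together with $\varepsilon(a)/\delta=O(1/a)$.
\end{proof}

\section{Fine structure of the degeneracy spectrum}\label{sec:deg}

We turn to Theorem \ref{thm:deg}. The idea is that about $(\log a)/\sigma$ different spins are present in a typical state. Almost every one of them gives an independent constraint on the occupation numbers, and each constraint costs a factor $(ap_n)^{-1/2}$.

\subsection{Pell classes}

We first recall the structure of the area spectrum \cite{Pell,BP}. Group the labels $n$ according to the square-free part $d$ of $n^2-1$. A class consists of the values of $n$ in the positive solutions of the Pell equation $n^2-dy^2=1$, and its least element $r$ is primitive.

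The members of the class are given by $n+\lambda_n=(r+\lambda_r)^j$ with $j\geq1$. Equivalently $n=\mathsf T_j(r)$, where $\mathsf T_j$ is the Chebyshev polynomial. For such $n$, the ratio $y_n:=\lambda_n/\lambda_r$ is a positive integer. The numbers $\lambda_r$, with $r$ primitive, are linearly independent over $\mathbb Q$.

Let $Y_P$ be the sum of $P$ independent variables, each equal to $\lambda_n$ with probability $p_n$. Dropping the projection constraint in \eqref{D} gives
\begin{equation}\label{DY}
D(x)\leq e^{\sigma x}\sum_{1\leq P\leq a}\Prob(Y_P=x)\,,\qquad a-1<x\leq a\,.
\end{equation}
To decouple the classes, let $\xi_n$ be independent Poisson variables with means $Pp_n$, and let $Z_P=\sum_n\lambda_n\xi_n$. Conditioned on $\sum_n\xi_n=P$, the variable $Z_P$ has the law of $Y_P$. This event has probability $e^{-P}P^P/P!\geq1/(e\sqrt P)$, so
\begin{equation}\label{YZ}
\Prob(Y_P=x)\leq e\sqrt P\ \Prob(Z_P=x)\,.
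\end{equation}
Now write $Z_P=\sum_rq_r\lambda_r$, where $r$ runs over the primitive labels and $q_r$ is the sum of $y_n\xi_n$ over the class of $r$. The $q_r$ are independent non-negative integers, and the value of $Z_P$ determines all of them.

We will often use that $p_n$ is comparable to $d_ne^{-\sigma n}$. In particular, only $O(\log a)$ labels satisfy $ap_n>1$.

\subsection{Largest and typical degeneracies}

\noindent\textbf{Step 1: an upper bound.} A Poisson variable with mean $\rho$ takes each value with probability at most
\[
\int_{-\pi}^\pi\frac{\rd\phi}{2\pi}\,e^{-\rho(1-\cos\phi)}\leq\rho^{-1/2}\,.
\]
Since $q_r$ is $\xi_r$ plus an independent variable, it takes each value with probability at most $\min(1,(Pp_r)^{-1/2})$. Multiplying over $r$, we get $\Prob(Z_P=x)\leq e^{-Q(P)}$.

Small values of $P$ do not matter. Indeed, Markov's inequality gives
\[
\Prob(Y_P>a-1)\leq e^{-\sigma(a-1)/2}F(\sigma/2,0)^P\,,
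\]
and this is $O(e^{-\sigma a/4})$ for $P\leq c_1a$ if the constant $c_1>0$ is small enough. For $c_1a\leq P\leq a$ we have $Q(P)=Q(a)+O(\log a)$. As $Q(a)=O((\log a)^2)$, the bounds \eqref{DY} and \eqref{YZ} yield
\begin{equation}\label{upper}
\log D(x)\leq\sigma a-Q(a)+O(\log a)\,,\qquad a-1<x\leq a\,.
\end{equation}

\medskip\noindent\textbf{Step 2: a sum of square roots of degeneracies.} We claim that
\begin{equation}\label{half}
\sum_{a-1<x\leq a}D(x)^{1/2}\leq\exp\Big(\frac{\sigma a+Q(a)}2+O(\log a)\Big)\,.
\end{equation}
For $n$ in the class of $r$ we have $y_n\leq2n/r$ and $p_n/p_r\leq(n/r)e^{-\sigma(n-r)}$. Also $n/r\leq1+n-r$. For $P\leq a$, the variance $V_r$ of $q_r$ therefore satisfies
\[
\mathbb E\,q_r\leq V_r=P\sum_{n\text{ in the class of }r}y_n^2p_n\leq4ap_r\sum_{i\geq0}(1+i)^3e^{-\sigma i}\leq Cap_r\,.
\]
Let $\Sigma_r:=\sum_{q\geq0}\Prob(q_r=q)^{1/2}$. We bound it in two ways.
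\begin{itemize}
\item Suppose that $ap_r>1$. The Cauchy--Schwarz inequality with the weights $1+(q-\mathbb E\,q_r)^2/(1+V_r)$ gives $\Sigma_r\leq C(1+V_r)^{1/4}\leq C(ap_r)^{1/4}$. The product over these $r$ is at most $\exp(Q(a)/2+O(\log a))$.
\item Suppose that $ap_r\leq1$. The same inequality with the weights $q^2$, for $q\geq1$, gives $\Sigma_r\leq1+2(\mathbb E\,q_r^2)^{1/2}\leq1+C(ap_r)^{1/2}$. The product over these $r$ is bounded, because $p_n$ eventually decreases geometrically.
\end{itemize}
By independence, $\sum_x\Prob(Z_P=x)^{1/2}\leq\prod_r\Sigma_r$. Taking square roots in \eqref{DY} and \eqref{YZ}, and summing over $x$ and $P$, proves \eqref{half}.

\medskip\noindent\textbf{Step 3: a lower bound for typical states.} Let $D_*=\exp(\sigma a-Q(a)-C_*\log a)$, with $C_*$ a large constant. By \eqref{half}, the number of states in $(a-1,a]$ whose area satisfies $D(x)\leq D_*$ is
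\[
\sum_{\substack{a-1<x\leq a\\ D(x)\leq D_*}}D(x)\leq D_*^{1/2}\sum_{a-1<x\leq a}D(x)^{1/2}\leq e^{\sigma a}a^{C-C_*/2}\,,
\]
where $C$ does not depend on $C_*$. By Corollary \ref{cor:window}, the total number of states in this interval is at least $c\,e^{\sigma a}a^{-3/2}$. This is where the projection constraint is taken into account.

For $C_*$ large enough, all but a fraction at most $1/a$ of the states thus have $D(x)>D_*$. Combined with \eqref{upper}, this proves \eqref{deg} and the statement about typical states.

\medskip\noindent\textbf{Step 4: the expansion of $Q$.} Put $b=\log a$. Since $\log(ap_n)=b-\sigma n+O(\log n)$, and only $O(b)$ labels contribute,
\[
2Q(a)=\sum_{n\geq2}(b-\sigma n)_+-\sum_{n\text{ not primitive}}(b-\sigma n)_++O(b\log b)\,.
\]
The first sum is $b^2/(2\sigma)+O(b)$.

A label fails to be primitive exactly when it equals $\mathsf T_j(r)$ for some $j\geq2$ and $r\geq2$. We have $\mathsf T_2(r)=2r^2-1$ and $\mathsf T_j(r)\geq r^j$. The number of such labels up to $x$ is therefore $\sqrt{x/2}+O(x^{1/3})$, and the second sum is
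\[
\sigma\int_0^{b/\sigma}\Big(\sqrt{x/2}+O(x^{1/3})\Big)\rd x=\frac{\sqrt2\,b^{3/2}}{3\sqrt\sigma}+O(b^{4/3})\,.
\]
This gives \eqref{Qexp} and completes the proof of Theorem \ref{thm:deg}. \qed

\medskip
The largest degeneracies limit the accuracy of any smooth formula for the entropy.

\begin{corollary}\label{cor:jump}
The largest jump of $S$ in $(a-1,a]$ is $\exp(-Q(a)+O(\log a))$. Consequently, for all sufficiently large $a$ and every continuous function $f$,
\begin{equation}\label{lower}
\sup_{a-1\leq x\leq a}|S(x)-f(x)|\geq\exp\Big(-\frac{(\log a)^2}{4\sigma}\Big)\,.
\end{equation}
\end{corollary}

\begin{proof}
The jump at $x$ lies between $D(x)/\cN(a)$ and $D(x)/\cN(a-1)$. Both denominators are $\exp(\sigma a+O(\log a))$ by Theorem \ref{thm:main}, so the first claim follows from \eqref{deg}. A continuous function misses one of the two one-sided limits of $S$ by at least half of the jump. In \eqref{Qexp}, the term of order $(\log a)^{3/2}$ absorbs this factor and the error terms.
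\end{proof}

\section{Area resolution and the Immirzi parameter}

Let us set $\gamma=\sigma/\pi$, so that $\sigma a=A/(4\ell_P^2)$. Counting the states with area up to $A$ gives
\[
S=\frac{A}{4\ell_P^2}-\nu\log a+S_0+\frac{S_1}{a}+\cdots\,.
\]
Counting only those that share the exact area eigenvalue of a typical state gives instead
\[
\log D=\frac{A}{4\ell_P^2}-\frac{(\log a)^2}{4\pi\gamma}+\frac{(\log a)^{3/2}}{3\sqrt{2\pi\gamma}}+O\big((\log a)^{4/3}\big)\,.
\]
We close with some remarks on these formulas and on their limits.

\begin{itemize}
\item The two definitions select the same Immirzi parameter, but their leading corrections differ. The coefficient $\nu$ does not depend on $\gamma$ and distinguishes $U(1)$ from $SU(2)$. The coefficient of $(\log a)^2$ depends on $\gamma$, and it is the same for GM and ENP.

\item The smooth law \eqref{window} holds in every window of width $a^{-J}$, for any fixed $J$ and large $a$. Hence no staircase can come back, even with steps that shrink as a power of the area. By Theorem \ref{thm:deg}, the law fails for some windows of width $\exp(-(\log a)^2/(4\sigma))$.

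\item The proofs also apply without the projection constraint. One replaces $\mu(\theta)\,\rd\theta/2\pi$ by a unit mass at $\theta=0$, which gives $W(a)=e^{\sigma a}/(\sigma\av\lambda)$. Each complex pole gives an exponentially small relative contribution, as noted in \cite{Me}. Corollary \ref{cor:jump} shows that the total remainder is nevertheless not exponentially small, which confirms the concern raised in \cite{BV1}.

\item For DL, the prefactor $e^{S_0}$ is half of the one in equation (38) of \cite{Me}. The difference is due to the normalization of the Fourier inversion over half-integers.

\item We have not found the exact order of the remainder $S-\log W$. The upper bound \eqref{main} has the exponent $3/2$ and the lower bound \eqref{lower} has the exponent $2$. By the argument of Section \ref{sec:entropy}, the gap would be closed, up to a constant in the exponent, if the range in Proposition \ref{prop:dio} could be extended to $\exp(cK^2)$. We have also not evaluated the constant $c$ in \eqref{main}. Our bounds therefore do not locate the area at which the staircase of small BHs fades, a regime described in \cite{BV2}.
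\end{itemize}

\end{document}
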